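\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,enumerate,hyperref}
\numberwithin{equation}{section}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\cI}{\mathcal I}
\newcommand{\cF}{\mathcal F}
\newcommand{\cC}{\mathcal C}
\newcommand{\sY}{\mathsf Y}
\newcommand{\sD}{\mathsf D}
\newcommand{\sA}{\mathsf A}
\newcommand{\sG}{\mathsf G}
\newcommand{\dd}{{\rm d}}

\title{Black hole thermodynamics in natural variables:\\ closed formulae in anti-de Sitter space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Hristov showed that suitable combinations of the on-shell actions on different horizons are elementary functions of their chemical potentials for black holes in flat space. He left the corresponding problem in AdS open. We solve it for the general non-extremal AdS$_5$ black hole of the gauged STU model, with three electric charges and two angular momenta. Its three horizons combine into four sectors, all governed by one rational function of six unconstrained potentials. This function is a sum of two residues of an $\mathfrak{su}(2,2|4)$ superdeterminant. It reduces to the known left- and right-moving actions in the flat limit and to the supersymmetric entropy function in the BPS limit. For Kerr--Newman--AdS$_4$ we determine the three ``directional'' actions that were unknown, in terms of one equation of degree seven. We prove that they cannot be written in radicals, and we derive from them the conjectured decomposition of the BPS action.
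\end{abstract}

\section{Introduction and main lessons}

A black hole with several Killing horizons obeys a first law at each of them, and hence also in any constant linear combination. This is the origin of the left- and right-moving entropies of Cveti\v c and Larsen \cite{CL}. Hristov \cite{H1} applied the same combinations to the on-shell action. He found that it becomes an elementary function of the combined potentials, which he called \emph{natural} variables.

In \cite{H2} he extended the construction to higher derivatives, matter couplings, five dimensions and a negative cosmological constant. The last direction remained largely open. For Kerr--Newman--AdS$_4$ he combined the four horizons into sectors W, N, E, S and found numerically that $I_{\rm E}$ is constant. The other three actions were not determined, and their relation to the BPS action was only conjectured. For AdS$_5$ black holes, which have three horizons, finding an analogous structure was posed as a challenge.

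Zhao and L\"u \cite{ZL} have since proved that $I_{\rm E}$ is constant and extended this sum rule to other dimensions. In odd dimensions their sum vanishes, because the horizons cancel in pairs. Natural variables have also been applied to four-derivative corrections in flat space \cite{HHP,KS}. Hong and Roychowdhury \cite{HR} evaluated the renormalized action of the general AdS$_5$ black hole in terms of the parameters of the solution, and a left/right split in its near-extremal regime was studied in \cite{NP}. As far as we know, for general charges and spins a closed formula in terms of the \emph{potentials} has been available only on the supersymmetric locus \cite{HHZ1,CCMM,CP}. Here we obtain one on the whole phase space.

\subsubsection*{Main lessons}

\begin{enumerate}[I]
\item \emph{The AdS$_5$ action is rational in natural variables.} Consider Wu's black hole \cite{Wu}, with charges $M,J_a,J_b,Q_1,Q_2,Q_3$. We set the AdS radius to one and measure charges, entropies and actions in units of $\pi/4G_N=N^2/2$. Define
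\be\label{P}
P(z)=\prod_{\sigma_1\sigma_2\sigma_3=1}\big(z-\sigma_1\varphi_1-\sigma_2\varphi_2-\sigma_3\varphi_3\big)\ ,\qquad \sigma_I=\pm1\ .
\ee
In each of the four sectors defined in section \ref{sec:nat}, the on-shell action equals
\be\label{main}
\boxed{\ \cI=-i\pi+\frac{1}{16(\omega_a+\omega_b)}\left[\frac{P(\beta-\omega_a-\omega_b-i\pi)}{(\beta-\omega_a)(\beta-\omega_b)}-\frac{P(\beta+\omega_a+\omega_b-i\pi)}{(\beta+\omega_a)(\beta+\omega_b)}\right]\ }
\ee
evaluated on the potentials of that sector, and the charges are its derivatives. No supersymmetry, extremality or equality of charges is assumed. Three of the four directions of \cite{H2} are thus switched on together: matter, the fifth dimension and the cosmological constant.

\item \emph{The formula contains the known closed forms as limits.} For small black holes it gives the 5d left- and right-moving actions of \cite{H2}, now with three charges. On a hyperplane in the space of potentials it gives the entropy function of \cite{HHZ1}. The action of the event horizon is a stationary value of the sum of two copies of $\cI$.

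\item \emph{In AdS$_4$ one algebraic equation is unavoidable.} The actions $I_{\rm W},I_{\rm N},I_{\rm S}$ are branches of the single function \eqref{sept}--\eqref{I4}. It involves an equation of degree seven whose Galois group contains $A_7$, so no formula in radicals exists. The BPS limit is nevertheless elementary. It proves the decomposition of the BPS action conjectured in \cite{H2}.
\end{enumerate}
We work at the classical two-derivative level throughout.

\subsubsection*{Reading guide}

Section \ref{sec:nat} defines the sectors. Section \ref{sec:5d} derives \eqref{main} and its limits, taking the metric, the charges and the first law from \cite{Wu}. Section \ref{sec:4d} treats AdS$_4$ and can be read directly after section \ref{sec:nat}.

\section{Natural variables with three and four horizons}\label{sec:nat}

As in \cite{H2}, a horizon is any root of the radial function, real or complex. We write $\omega=\beta\Omega$ and $\varphi=\beta\Phi$. The first law and the quantum statistical relation at a horizon $h$ are
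\be\label{first}
\delta S_h=\beta_h\,\delta M-\omega_h\cdot\delta J-\varphi_h\cdot\delta Q\ ,\qquad
I_h=\beta_hM-\omega_h\cdot J-\varphi_h\cdot Q-S_h\ .
\ee
We take the second relation as the definition of $I_h$. For the event horizon in AdS$_5$ it agrees with holographic renormalization up to the Casimir term \cite{HR}. Below, $\mathcal O$ stands for any of $S,\beta,\omega,\varphi,I$.

In AdS$_5$ the radial function is a cubic in $x=r^2$, with roots $x_1,x_2,x_3$. The area of each horizon is a square root, so the set $\mathcal O_i$ is defined up to a common sign for each $i$. The product of the three entropies does not depend on the mass \cite{CGP,CLP}. We use it to correlate the signs:
\be\label{prod}
S_1S_2S_3=8\pi^3 i\,(Q_1Q_2Q_3+J_aJ_b)\ .
\ee
This relation is rederived below in our conventions. We then define four sectors,
\be\label{sectors}
\mathcal O_\sigma=\tfrac12\,(\sigma_1\mathcal O_1+\sigma_2\mathcal O_2+\sigma_3\mathcal O_3)\ ,\qquad \sigma_1\sigma_2\sigma_3=1\ .
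\ee
Each sector obeys \eqref{first}. Each horizon is the sum of two sectors, for instance $\mathcal O_1=\mathcal O_{+++}+\mathcal O_{+--}$, so no information is lost. The sector variables are in general complex.

In AdS$_4$ there are four horizons, and we keep the sectors of \cite{H2}. The sector E is their average. The sectors W, N, S have the form
\be\label{dir}
\mathcal O_d=\tfrac14\,(\mathcal O_i+\mathcal O_j-\mathcal O_k-\mathcal O_l)\ ,
\ee
one for each way of splitting the horizons into two pairs. If the horizon $i$ is taken with a plus sign in all three, then $\mathcal O_i=\mathcal O_{\rm E}+\mathcal O_{\rm W}+\mathcal O_{\rm N}+\mathcal O_{\rm S}$.

All relations to be proved are algebraic. We derive them for generic parameters, and they extend by continuity wherever both sides are defined.

\section{5d gauged STU model}\label{sec:5d}

The solution of \cite{Wu} has parameters $m,a,b,\delta_1,\delta_2,\delta_3$. When all $\delta_I$ are equal it describes the black hole of minimal gauged supergravity \cite{CCLP}. We first put it in a notation that treats the three Killing directions $\phi^j=(t,\phi,\psi)$, $j=0,1,2$, alike. Throughout, $\{j,k,l\}=\{0,1,2\}$ and
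\be
(a_0,a_1,a_2)=(1,a,b)\ ,\qquad \alpha_j=a_j^2\ ,\qquad D_j=(\alpha_j-\alpha_k)(\alpha_j-\alpha_l)\ .
\ee
With $\chi_a=1-a^2$, $\chi_b=1-b^2$ and $d=a^2-b^2$, we have $D_j=(\chi_a\chi_b,\,-\chi_ad,\,\chi_bd)$. For the charge parameters we set
\be
s_I=\sinh\delta_I\ ,\quad z_I=s_I^2\ ,\quad s=s_1s_2s_3\ ,\quad \gamma_{Ij}=\sqrt{1+\alpha_jz_I}\ ,\quad \Gamma_j=\gamma_{1j}\gamma_{2j}\gamma_{3j}\ ,
\ee
and $f(z)=\prod_I(z-z_I)=z^3-e_1z^2+e_2z-e_3$. Thus $\Gamma_j^2=1+e_1\alpha_j+e_2\alpha_j^2+e_3\alpha_j^3$.

Let $w=a^2\cos^2\theta+b^2\sin^2\theta$, $\rho^2=r^2+w$ and $h_I=1+2mz_I/\rho^2$. The metric, eqs.\ (7) and (10) of \cite{Wu}, is
\begin{align}
\frac{\dd s^2}{(h_1h_2h_3)^{1/3}}&=\rho^2\Big(\frac{r^2\dd r^2}{\Delta_r}+\frac{\dd\theta^2}{1-w}\Big)-\sum_j\frac{(r^2+\alpha_j)(\alpha_j-w)}{D_j}(\dd\phi^j)^2+\sum_I\frac{2mz_I\,K_I^2}{\rho^2h_I\,f'(z_I)}\ ,\label{metric}\\
K_I&=\sum_j\kappa_{Ij}\,\frac{\alpha_j-w}{D_j}\,\dd\phi^j\ ,\qquad
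\kappa_{Ij}=a_js_I\,\frac{\gamma_{Ij}\Gamma_k\Gamma_l}{\gamma_{Ik}\gamma_{Il}}-a_ka_l\,\frac{s}{s_I}\,\frac{\gamma_{Ik}\gamma_{Il}\Gamma_j}{\gamma_{Ij}}\ .
\end{align}
The radial function $\Delta_r$ is fixed in \cite{Wu} by the condition
\be\label{detg}
\sqrt{-g}=(h_1h_2h_3)^{1/3}\,\frac{\rho^2\,r\sin\theta\cos\theta}{\chi_a\chi_b}\ .
\ee
The charges, eqs.\ (19)--(22) of \cite{Wu}, are in our units
\be\label{charges}
\begin{split}
M&=\frac{m}{\chi_a\chi_b}\Big\{2\Gamma_0^2\Big(\frac1{\chi_a}+\frac1{\chi_b}-1\Big)+1-e_2(1+\chi_a\chi_b)-2e_3\big[1+(a^2+b^2)\chi_a\chi_b\big]\Big\}\ ,\\
J_a&=\frac{2m\,(a\Gamma_0\Gamma_1-b\chi_a^2s\Gamma_2)}{\chi_a^2\chi_b}\ ,\qquad
J_b=\frac{2m\,(b\Gamma_0\Gamma_2-a\chi_b^2s\Gamma_1)}{\chi_a\chi_b^2}\ ,\qquad
Q_I=\frac{2m\,\kappa_{I0}}{\chi_a\chi_b}\ .
\end{split}
\ee
They obey the first law at the outer horizon \cite{Wu}. The cubic $\Delta_r$ is irreducible already at $\delta_I=0$. Continuation in the parameters therefore carries the first law to the other two roots. The six charges are locally independent, because near $a=b=\delta_I=0$ they reduce to $3m$, $2ma$, $2mb$ and $2m\delta_I$.

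The derivation of \eqref{main} has three steps. We encode the solution in a symmetric $3\times3$ matrix. We turn this matrix into a rational function of degree four on a conic. Finally we perform the Legendre transform by residues.

\subsection{The solution as a symmetric matrix}

Write $\langle F\rangle=\sum_IF(z_I)/f'(z_I)$ and $g_j=1+\alpha_jz$. Lagrange interpolation gives
\be
\langle1\rangle=\langle z\rangle=0\ ,\qquad \langle 1/z\rangle=1/e_3\ ,\qquad \langle z^n/g_j\rangle=(-\alpha_j)^{2-n}/\Gamma_j^2\quad(n=0,1,2)\ .
\ee
The products of the $\kappa_{Ij}$ are rational functions of $z=z_I$:
\be
\begin{split}
\kappa_j\kappa_k&=a_ja_k\Gamma_j\Gamma_k\Big[\frac{z\Gamma_l^2}{g_l}+\frac{\alpha_le_3g_l}{z}\Big]-s\,a_l\Gamma_l\Big[\alpha_j\Gamma_k^2\frac{g_j}{g_k}+\alpha_k\Gamma_j^2\frac{g_k}{g_j}\Big]\ ,\\
\kappa_j^2&=\alpha_j\Gamma_k^2\Gamma_l^2\,\frac{z\,g_j}{g_kg_l}+\alpha_k\alpha_le_3\Gamma_j^2\,\frac{g_kg_l}{z\,g_j}-2ab\,s\,\Gamma_0\Gamma_1\Gamma_2\ .
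\end{split}
\ee
In the second line we use $(\alpha_k-\alpha_l)\,g_j/(g_kg_l)=(\alpha_k-\alpha_j)/g_k-(\alpha_l-\alpha_j)/g_l$. The sums are then
\begin{align}
\langle\kappa_j\kappa_k\rangle&=0\ ,\qquad\qquad
\langle z\kappa_j\kappa_k\rangle=a_ja_k\Gamma_j\Gamma_k-s\,a_l\Gamma_l\,(\alpha_j-\alpha_k)^2\ ,\label{off}\\
\langle\kappa_j^2\rangle&=\alpha_j\,\frac{(\alpha_l-\alpha_j)\alpha_l\Gamma_k^2-(\alpha_k-\alpha_j)\alpha_k\Gamma_l^2}{\alpha_k-\alpha_l}+\alpha_k\alpha_l\,(\Gamma_j^2-\alpha_jD_je_3)=D_j\ ,\\
\langle z\kappa_j^2\rangle&=\alpha_j\,\frac{(\alpha_k-\alpha_j)\Gamma_l^2-(\alpha_l-\alpha_j)\Gamma_k^2}{\alpha_k-\alpha_l}+\alpha_k\alpha_le_3D_j\nonumber\\
&=\alpha_j\Gamma_j^2-D_j\Big[\alpha_je_2+\big(\alpha_j(1+a^2+b^2)-\alpha_k\alpha_l\big)e_3\Big]\ .\label{diag}
\end{align}
Hence $O_{jI}=\kappa_{Ij}/(\sqrt{D_j}\sqrt{f'(z_I)})$ is a complex orthogonal matrix. We define
\be
\sY=2m\,O\,{\rm diag}(z_1,z_2,z_3)\,O^T\ ,\qquad \sY_{jk}=\frac{2m\,\langle z\kappa_j\kappa_k\rangle}{\sqrt{D_j}\sqrt{D_k}}\ .
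\ee

The mass and the angular momenta are linear in $\sY$:
\be\label{MJ}
M=\frac{\sY_{00}-\sY_{11}}{2\chi_a}+\frac{\sY_{00}-\sY_{22}}{2\chi_b}\ ,\qquad
J_a=\frac{\sqrt{D_0}\sqrt{D_1}\,\sY_{01}}{\chi_a^2\chi_b}\ ,\qquad
J_b=\frac{\sqrt{D_0}\sqrt{D_2}\,\sY_{02}}{\chi_a\chi_b^2}\ .
\ee
The last two relations follow at once from \eqref{off}. For the first, let $F(\alpha)=\alpha\prod_I(1+\alpha z_I)$. By \eqref{diag}, its right-hand side divided by $m$ is
\[
F[1,1,a^2,b^2]-\frac{F'(1)}{\chi_a\chi_b}+\frac{2\Gamma_0^2}{\chi_a\chi_b}\Big(\frac1{\chi_a}+\frac1{\chi_b}\Big)-2e_2-(2+3a^2+3b^2)\,e_3\ .
\]
The divided difference is $F[1,1,a^2,b^2]=e_2+(2+a^2+b^2)e_3$, and $F'(1)=2\Gamma_0^2-1+e_2+2e_3$. Substituting these gives the mass in \eqref{charges}.

The electric charges and the entropies are minors. For a symmetric matrix $\sD$ put
\be
\mathfrak m(\sD)=\frac{\sD_{11}\sD_{22}-\sD_{12}^2}{\chi_a\chi_b}\ .
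\ee
The $00$ entry of the adjugate of $\sY-2mz_I$ is $4m^2f'(z_I)O_{0I}^2=4m^2\kappa_{I0}^2/D_0$. Therefore
\be\label{Qminor}
Q_I^2=\mathfrak m(\sY-2mz_I)\ .
\ee
Next let $\alpha={\rm diag}(\alpha_j)$ and $\sA=\alpha-w$, so that $x+\alpha=\rho^2+\sA$. In the basis $\dd\phi^j/\sqrt{D_j}$, the Killing block on the right of \eqref{metric} and its inverse are
\be
\begin{split}
\sG&=-(x+\alpha)\sA+\sA\,\sY(\rho^2+\sY)^{-1}\sA=-\rho^2\sA\,(\rho^2+\sY)^{-1}(x+\alpha+\sY)\ ,\\
\rho^2\,\sG^{-1}&=(x+\alpha+\sY)^{-1}-\sA^{-1}\ .
\end{split}
\ee
Thus $\det\sG=-\det\sA\,\det(x+\alpha+\sY)/(h_1h_2h_3)$, where $\det\sA=-(1-w)\,d^2\sin^2\theta\cos^2\theta$. Condition \eqref{detg} becomes
\be\label{Delta}
\Delta_r=\det(x+\alpha+\sY)\ .
\ee
The $\phi\psi$ minor of $\sG$ is $\det\sG\,(\sG^{-1})_{00}$. At a root $x_i$, the metric on the $(\theta,\phi,\psi)$ section therefore has determinant $-\sin^2\theta\cos^2\theta\ \mathfrak m(x_i+\alpha+\sY)$. Integrating over the angles gives
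\be\label{Sminor}
S_i^2=-4\pi^2\,\mathfrak m(x_i+\alpha+\sY)\ .
\ee

\subsection{A rational function on a conic}

Let $\cC\simeq\mathbb P^1$ be the conic $n\cdot n=0$ in $\mathbb P^2$, with $n=(n_0,n_1,n_2)$. Introduce the coordinates
\be
\tau=\frac{\sqrt{D_0}\,n_0}{\sqrt d}\ ,\qquad p=\frac{\sqrt{D_1}\,n_1-\sqrt{D_2}\,n_2}{\sqrt d}\ ,\qquad q=\frac{\sqrt{D_1}\,n_1+\sqrt{D_2}\,n_2}{\sqrt d}\ .
\ee
With $J_\pm=J_a\pm J_b$ and $\vartheta=(\chi_a+\chi_b)/d$, and using \eqref{MJ}, the three relevant quadratic forms are
\be\label{forms}
\begin{split}
n\cdot n&=\frac{d}{4\chi_a\chi_b}\,(4\tau^2-p^2-q^2-2\vartheta pq)\ ,\qquad\quad n\cdot\alpha n=n\cdot n+pq\ ,\\
n\cdot\sY n&=\sY_{00}\,n\cdot n+Mpq-\tau\,(J_+p+J_-q)+k_1p^2+k_2q^2\ .
\end{split}
\ee
Here $k_1=k+k'$ and $k_2=k-k'$, with
\be
k=\frac{\sY_{22}-\sY_{00}}{4\chi_b}-\frac{\sY_{11}-\sY_{00}}{4\chi_a}\ ,\qquad k'=\frac{m\,\langle z\kappa_1\kappa_2\rangle}{\chi_a\chi_b\,d}\ .
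\ee
The central object is the degree four function $R=-n\cdot\sY n/(pq)$ on $\cC$. It splits as
\be\label{split}
R=X-\tilde X\ ,\qquad X=-\frac M2+\frac{J_-\tau-k_2q}{p}\ ,\qquad \tilde X=\frac M2-\frac{J_+\tau-k_1p}{q}\ .
\ee
The function $X$ has poles only at the two points $p=0$, and $\tilde X$ only at the two points $q=0$. We set $Z=\frac12(X+\tilde X)$. We now show that the values of $Z$ at $R=0$ give the electric charges, and that its values at $R=1$ give the sector entropies.

Fix a level $v$ and put $\mu=(M+v)/2$. At a point with $R=v$ we have $X=Z+v/2$ and $\tilde X=Z-v/2$, that is
\be\label{lin}
(Z+\mu)\,p-J_-\tau+k_2q=0\ ,\qquad (Z-\mu)\,q+J_+\tau-k_1p=0\ .
\ee
These linear equations are solved by
\be\label{nZ}
n(Z):\quad(\tau,p,q)=\big(Z^2-\mu^2+k_1k_2\,,\ \ J_-(Z-\mu)+k_2J_+\,,\ \ k_1J_--J_+(Z+\mu)\big)\ .
\ee
The four values of $Z$ are thus the roots of the monic quartic $\tau^2-\frac14(p^2+q^2+2\vartheta pq)$ evaluated on \eqref{nZ}. It has no cubic term, so we can write its roots as
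\be
Z_\sigma=\tfrac12\,(\sigma_1A_1+\sigma_2A_2+\sigma_3A_3)\ ,\qquad\sigma_1\sigma_2\sigma_3=1\ .
\ee
The quartic is then $Z^4-\frac12\sum_iA_i^2\,Z^2-A_1A_2A_3\,Z+\dots$. Comparing coefficients gives
\be\label{coef}
\begin{split}
\textstyle\sum_iA_i^2&=(M+v)^2+(\text{terms independent of }v)\ ,\\
A_1A_2A_3&=(M+v-2\vartheta k)\,J_aJ_b+k'\big[(\vartheta-1)J_a^2+(\vartheta+1)J_b^2\big]\ .
\end{split}
\ee

To find the individual $A_i$, consider the pencil of conics $n\cdot\sD n=0$ with $\sD=x+v\alpha+\sY$ and $x$ variable. Its base points are the four points of $\cC$ with $R=v$. For three values of $x$ the matrix $\sD$ is degenerate, and $n\cdot\sD n=\ell\ell'$ is a product of linear forms, $\ell=\ell_\tau\tau+\ell_pp+\ell_qq$. These three pairs of lines realize the three ways of pairing the four points. Matching the coefficients of $\tau p$ and $\tau q$ with \eqref{forms} gives
\[
J_+=-\ell_\tau\ell'_p-\ell_p\ell'_\tau\ ,\qquad J_-=-\ell_\tau\ell'_q-\ell_q\ell'_\tau\ .
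\]
Equations \eqref{lin} imply $n(Z)\cdot\sD\,n(Z)=\sD_{00}\,n(Z)\cdot n(Z)$. Hence the quartic factorizes into the two quadratics $\ell(n(Z))$ and $\ell'(n(Z))$. By \eqref{nZ}, the roots of the first add up to
\be
\frac{J_+\ell_q-J_-\ell_p}{\ell_\tau}=\ell_p\ell'_q-\ell_q\ell'_p\ .
\ee
This sum of two roots is one of the $\pm A_i$. Its square is the discriminant of the binary form $\ell\ell'|_{\tau=0}$ in the variables $p,q$. The Jacobian from $(n_1,n_2)$ to $(p,q)$ squares to $-4\chi_a\chi_b$, so that
\be\label{Am}
A_i^2=\mathfrak m(\sD)\qquad\text{for the three degenerate members }\sD\ .
\ee

At $v=0$ the degenerate members are $\sY-2mz_I$, and \eqref{Qminor} gives $A_I^2=Q_I^2$. Hence $A_1A_2A_3=\pm Q_1Q_2Q_3$. Both sides are analytic for $1>a>|b|$, so the sign is constant. To fix it, set $b=0$ and send $a\to0$. Then
\[
a^2\vartheta\to2\ ,\quad J_a/a\to2m\Gamma_0\ ,\quad J_b/a\to-2ms\ ,\quad k\to m/2\ ,\quad k'=O(a^2)\ ,
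\]
and \eqref{coef} tends to $8m^3\Gamma_0s=+Q_1Q_2Q_3$. We conclude that at the four zeros of $R$,
\be\label{nu}
X=\tilde X=\nu_\sigma:=\tfrac12\,(\sigma_1Q_1+\sigma_2Q_2+\sigma_3Q_3)\ ,\qquad\sigma_1\sigma_2\sigma_3=1\ .
\ee

At $v=1$ the degenerate members are the horizons, by \eqref{Delta}. Equations \eqref{Sminor} and \eqref{Am} allow us to set $S_i=-2\pi iA_i$. Comparing \eqref{coef} at $v=1$ and $v=0$ gives the product formula \eqref{prod}, together with the sum rule
\be\label{sumrule}
S_1^2+S_2^2+S_3^2=-4\pi^2\,\big(1+2M+Q_1^2+Q_2^2+Q_3^2\big)\ .
\ee
The four sectors \eqref{sectors} are therefore the four points of $\cC$ where $R=1$, and at these points
\be\label{SZ}
S_\sigma=-2\pi i\,Z_\sigma\ .
\ee

\subsection{The on-shell action}

Pick one sector and call its entropy $\mathcal S$. Choose a coordinate $t$ on $\cC$ that places the corresponding point at infinity. Since $R(\infty)=1$,
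\be\label{Ber}
R(t)=\frac{\prod_\sigma(t-y_\sigma)}{\prod_{A=1}^4(t-\lambda_A)}\ .
\ee
We label the zeros as in \eqref{nu}. The poles $\lambda_{1,2}$ are the points $p=0$, $\tau=\pm q/2$, and the poles $\lambda_{3,4}$ are the points $q=0$, $\tau=\mp p/2$. Let $\epsilon_A$ be the value at $\lambda_A$ of whichever of $X,\tilde X$ is finite there. From \eqref{split},
\be
\epsilon_A=\tfrac12\,(M-J_+\,,\ M+J_+\,,\ -M-J_-\,,\ -M+J_-)\ .
\ee
The horizons are distinct, so $R-1$ has a simple zero at infinity and $\sum y_\sigma\neq\sum\lambda_A$. We can therefore fix the affine freedom in $t$ by $\sum\lambda_A=0$ and $\sum y_\sigma=2\pi i$. This \emph{defines} six numbers $\beta,\omega_a,\omega_b,\varphi_I$ through
\be\label{weights}
\begin{split}
\lambda_A&=\tfrac12\,(\beta+\omega_a+\omega_b\,,\ \beta-\omega_a-\omega_b\,,\ -\beta+\omega_a-\omega_b\,,\ -\beta-\omega_a+\omega_b)\ ,\\
y_\sigma&=\tfrac12\,(\sigma_1\varphi_1+\sigma_2\varphi_2+\sigma_3\varphi_3+i\pi)\ .
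\end{split}
\ee
They satisfy $\sum\epsilon_A\lambda_A-\sum\nu_\sigma y_\sigma=\beta M-\omega\cdot J-\varphi\cdot Q$.

Now consider, as a function of eight independent variables $y_\sigma,\lambda_A$,
\be
\cF=\frac1{2\pi i}\oint_\gamma R\,\dd t=\mathop{\rm Res}_{t=\lambda_1}R+\mathop{\rm Res}_{t=\lambda_2}R\ .
\ee
The contour $\gamma$ encloses $\lambda_{1,2}$ and no other zero or pole. The function $\tilde X$ is holomorphic inside $\gamma$, and $X$ is holomorphic outside, including at infinity. Cauchy's formula gives
\be
\frac1{2\pi i}\oint_\gamma\frac{R\,\dd t}{t-t_0}=
\begin{cases}X(\infty)-X(t_0)\ ,&t_0\text{ outside }\gamma\ ,\\ X(\infty)-\tilde X(t_0)\ ,&t_0\text{ inside }\gamma\ .\end{cases}
\ee
Differentiating \eqref{Ber} under the integral, we obtain
\be\label{dF}
\frac{\partial\cF}{\partial y_\sigma}=\nu_\sigma-X(\infty)\ ,\qquad\frac{\partial\cF}{\partial\lambda_A}=X(\infty)-\epsilon_A\ .
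\ee
The function $\cF$ is homogeneous of degree one. Also $X(\infty)=Z+\frac12$, so \eqref{SZ} gives $-2\pi iX(\infty)=\mathcal S-i\pi$. Euler's theorem now yields
\be\label{qsr}
\cI:=-i\pi-\cF=\beta M-\omega\cdot J-\varphi\cdot Q-\mathcal S\ .
\ee
Under variations that preserve the form \eqref{weights}, the terms with $X(\infty)$ in \eqref{dF} cancel, leaving
\be\label{conj}
\frac{\partial\cI}{\partial\beta}=M\ ,\qquad\frac{\partial\cI}{\partial\omega_{a,b}}=-J_{a,b}\ ,\qquad\frac{\partial\cI}{\partial\varphi_I}=-Q_I\ .
\ee
Together, \eqref{qsr} and \eqref{conj} give $\delta\mathcal S=\beta\,\delta M-\omega\cdot\delta J-\varphi\cdot\delta Q$ along the family of black holes.

The potentials \eqref{sectors} of this sector obey the same relation, and the six charges are independent. Hence the numbers defined in \eqref{weights} \emph{are} those potentials, and \eqref{qsr} is the on-shell action of the sector. The numerator of \eqref{Ber} is $P(2t-i\pi)/16$. Evaluating the two residues gives \eqref{main}, which completes the proof.

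The $\lambda_A$ and $y_\sigma$ are the potentials paired with the fundamental weights of $\mathfrak{su}(2,2)$ and $\mathfrak{su}(4)$. Thus $R(t)$ is the superdeterminant of $t-{\rm diag}(y|\lambda)$. The contour encloses the two positive-energy weights, and the pole of \eqref{main} at $\omega_a+\omega_b=0$ cancels between them.

\subsubsection*{Conjugate variables and the event horizon}

By \eqref{qsr} and \eqref{conj}, the charges and the sector entropy are rational functions of the six potentials. Since the charges are independent, so are the potentials.

The event horizon is the sum of two sectors with equal charges. Let $\Pi=(\beta_+,\omega_+,\varphi_+)$ denote its ordinary potentials. By \eqref{conj}, equality of the charges is a stationarity condition, so
\be
I_+(\Pi)=\cI(\Pi')+\cI(\Pi-\Pi')\qquad\text{at a stationary point in }\Pi'\ .
\ee
We do not claim that every stationary point is a real black hole.

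Schwarzschild--AdS$_5$ gives a simple check. Here $M=3m$, $S_i=2\pi r_i^3$ and $\Delta_r=r^2(r^4+r^2-2m)$. In terms of $\xi=r_1+r_2$ one has $M=-\frac38(\xi^2+1)^2$ and $\mathcal S=-\frac\pi2\xi(\xi^2+3)$. Thus $\beta=\pi/\xi$ and
\be
\beta M-\mathcal S=\frac{\pi^4}{8\beta^3}+\frac{3\pi^2}{4\beta}-\frac{3\beta}{8}\ ,
\ee
which is \eqref{main} at $\omega=\varphi=0$.

\subsubsection*{The flat limit}

Take $a,b\sim\varepsilon$ and $m\sim\varepsilon^2$ at fixed $\delta_I$. Then $M,Q\sim\varepsilon^2$ and $J,S_1,S_2\sim\varepsilon^3$, and the first two horizons become those of the asymptotically flat black hole. The sum rule \eqref{sumrule} gives $S_3=2\pi i\,(1+M)+O(\varepsilon^4)$, and hence
\[
\beta_3=2\pi i+O(\varepsilon^2)\ ,\qquad\varphi_3=O(\varepsilon^2)\ ,\qquad\omega_3=O(\varepsilon^3)\ ,\qquad I_3=-2\pi i+O(\varepsilon^4)\ .
\]
The sector $(+++)$ therefore has $\beta\simeq\beta_l+i\pi$ and $\cI\simeq I_l-i\pi$. The flat left-moving entropy depends on the spins only through $J_-$ \cite{CL}, so $\omega_a+\omega_b=O(\varepsilon^2)$. At leading order $\cF$ becomes $-P'(\beta_l)/[8(\pi^2+(\omega^y)^2)]$, where $\omega^{x,y}=\frac12(\omega_a\pm\omega_b)$. The sector $(+--)$ is treated in the same way, using $\cI=i\pi+{\rm Res}_{\lambda_3}R+{\rm Res}_{\lambda_4}R$. Restoring $G_N$, we find
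\be
I_{l,r}=\frac{\pi}{8G_N}\,\frac{\beta^3-\beta\sum_I\varphi_I^2\mp2\varphi_1\varphi_2\varphi_3}{\pi^2+(\omega^{y,x})^2}\ ,
\ee
each in its own potentials. For $\varphi_I=\varphi/\sqrt3$ these are the two 5d actions of \cite{H2}.

\subsubsection*{The BPS limit and the entropy function}

Let the zero $y_{+++}$ approach the pole $\lambda_1$, that is,
\be
\beta+\omega_a+\omega_b-\varphi_1-\varphi_2-\varphi_3=i\pi\ .
\ee
The function $\tilde X$ is regular at $\lambda_1$, so $\nu_{+++}\to\epsilon_1$. This is the BPS relation $M=J_a+J_b+\sum_IQ_I$.

The residue at $\lambda_1$ tends to zero, so another solution of $R=1$ is drawn to the same point. There $Z=\tilde X+\frac12\to\epsilon_1+\frac12$, and that sector has entropy $\mathcal S_0=-i\pi(1+\sum_IQ_I)$. The sum $S=\mathcal S+\mathcal S_0$ is the entropy of one horizon, up to the sign of its area. Only the residue at $\lambda_2$ remains in $\cF$. With $\Delta_I=\varphi_I-\beta+i\pi$ and $\omega_{1,2}=\omega_{a,b}-\beta$, relation \eqref{qsr} becomes
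\be
\frac{\Delta_1\Delta_2\Delta_3}{\omega_1\omega_2}=-S-\sum_I\Delta_IQ_I-\omega_1J_a-\omega_2J_b\ ,\qquad\sum_I\Delta_I-\omega_1-\omega_2=2\pi i\ .
\ee
This is the entropy function of \cite{HHZ1,CCMM,CP}, in units of $N^2/2$. It is the special case of \eqref{main} in which a zero of the superdeterminant cancels a pole.

\subsubsection*{Relation to the other extensions}

Formula \eqref{main} has the shape of a sum of two fixed-point contributions, like the gravitational blocks of \cite{HHZ2}. We have not derived it from a localization argument. Of the four directions of \cite{H2}, only higher derivatives are absent from it, and we do not know how they correct it.

\section{AdS$_4$ asymptotics}\label{sec:4d}

We now turn to the electric Kerr--Newman--AdS$_4$ black hole with a spherical horizon, in units $L=G_N=1$. With $\Xi=1-a^2$, its data are \cite{CCK}
\be
\Delta_r=(r^2+a^2)(1+r^2)-2mr+q^2\ ,\quad M=\frac m{\Xi^2}\ ,\quad J=aM\ ,\quad Q=\frac q\Xi\ ,\quad S_i=\frac{\pi(r_i^2+a^2)}{\Xi}\ .
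\ee
The first law holds at each root, with $\Omega_i=a(1+r_i^2)/(r_i^2+a^2)$.

Put $S_i=\pi(x_i-\frac12)$ and $M_\pm=M\pm J$. The horizon condition reads $x^2+c=2Mr$, with $c=Q^2-\frac14$. Squaring it gives the mass formula of \cite{CCK} in the form
\be\label{quartic}
x^4+2c\,x^2-4M_+M_-\,x+c^2+M_+^2+M_-^2=0\ .
\ee
There is no cubic term. Hence $S_{\rm E}=-\pi/2$, the potentials of the sector E vanish, and $I_{\rm E}=\pi/2$, as found in \cite{H2,ZL}.

\subsection{The directional actions}

For a sector \eqref{dir}, write $S_d=\pi u$ with $u=\frac12(x_i+x_j)$. The quartic \eqref{quartic} then factorizes as $(x^2-2ux+B)(x^2+2ux+B')$, where
\[
B+B'=2c+4u^2\ ,\qquad u\,(B-B')=-2M_+M_-\ ,\qquad BB'=c^2+M_+^2+M_-^2\ .
\]
Eliminating $B$ and $B'$ leaves
\be\label{F}
F:=4u^4\,(u^2+Q^2)-(u^2+M_+^2)(u^2+M_-^2)=0\ .
\ee
The three roots $u^2$ are the sectors W, N, S. If their signs are chosen so that one horizon has $x=u_{\rm W}+u_{\rm N}+u_{\rm S}$, the linear term of \eqref{quartic} gives
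\be\label{uuu}
u_{\rm W}\,u_{\rm N}\,u_{\rm S}=\tfrac12M_+M_-\ .
\ee

With $b_\pm=\frac12(\beta\mp\omega)$, the first law is $\pi\,\delta u=b_+\delta M_++b_-\delta M_--\varphi\,\delta Q$. Taking the logarithmic differential of the two products in \eqref{F} gives
\be
b_\pm=\frac{2\zeta uM_\pm}{u^2+M_\pm^2}\ ,\qquad\varphi=\frac{2\zeta uQ}{u^2+Q^2}\ ,\qquad
\frac\pi\zeta:=4+\frac{2u^2}{u^2+Q^2}-\sum_\pm\frac{2u^2}{u^2+M_\pm^2}\ .
\ee
Define $R_\pm=\zeta\,(u^2-M_\pm^2)/(u^2+M_\pm^2)$ and $R_0=\zeta\,(u^2-Q^2)/(u^2+Q^2)$. These are square roots of functions of $\zeta$ and the potentials, and the definition of $\zeta$ becomes an equation for it:
\be\label{sept}
\boxed{\ 3\zeta+R_0-R_+-R_-=\pi\ ,\qquad R_0^2=\zeta^2-\varphi^2\ ,\qquad R_\pm^2=\zeta^2-\tfrac14(\beta\mp\omega)^2\ }
\ee
Since $b_\pm M_\pm=u(\zeta-R_\pm)$ and $\varphi Q=u(\zeta-R_0)$, the quantum statistical relation gives $I_d=-2\zeta u$. Next we substitute $u^2+M_\pm^2=2\zeta u^2/(\zeta+R_\pm)$ and $u^2+Q^2=2\zeta u^2/(\zeta+R_0)$ into \eqref{F}. This determines $u^2$, and hence
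\be\label{I4}
\boxed{\ I_d^{\,2}=\frac{2\,\zeta^3\,(\zeta+R_0)}{(\zeta+R_+)(\zeta+R_-)}\ }
\ee
The entropy and the charges are
\be\label{inv}
S_d=\pi u=-\frac{\pi I_d}{2\zeta}\ ,\qquad M_\pm=\frac{u\,b_\pm}{\zeta+R_\pm}\ ,\qquad Q=\frac{u\,\varphi}{\zeta+R_0}\ .
\ee
The same formulae hold for W, N and S, each in its own potentials.

\subsubsection*{No formula in radicals}

Fix distinct non-zero values of $\varphi^2,b_+^2,b_-^2$. The three square roots in \eqref{sept} define an irreducible eight-sheeted cover of the $\zeta$-line, with eight points at infinity. The function $h=3\zeta+R_0-R_+-R_-$ has a simple pole at seven of them. At the eighth, where $R_0\simeq-\zeta$ and $R_\pm\simeq\zeta$,
\be
h=\frac{\varphi^2+b_+^2+b_-^2}{2\zeta}+\frac{\varphi^4+b_+^4+b_-^4}{8\zeta^3}+\dots\ .
\ee
Thus $h$ has degree seven, and \eqref{sept} has seven solutions for generic potentials.

The function $h$ is homogeneous. Changing the value of $h$ is therefore the same as rescaling the potentials in \eqref{sept}. The monodromy group of $h$ is consequently a subgroup of the Galois group of \eqref{sept} over the field of rational functions of the potentials.

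Choose $(\varphi^2,b_+^2,b_-^2)=(1,2,-3)$. Then $h$ has a triple zero at the eighth point. Its other four zeros, counted with multiplicity, are finite. They are exchanged in pairs by $(\zeta,R)\to(-\zeta,-R)$, which has no finite fixed point. The monodromy around $h=0$ thus has cycle type $(3,1,1,1,1)$ or $(3,2,2)$. In both cases its square is a 3-cycle. A transitive group of prime degree is primitive, and a primitive group containing a 3-cycle contains the alternating group \cite[Theorem 13.3]{Wie}. The Galois group therefore contains $A_7$ and is not solvable.

By \eqref{inv}, the map from the irreducible hypersurface \eqref{F} to the solution space of \eqref{sept} is generically two-to-one. Both spaces have dimension three, so the directional sectors probe the generic solution of \eqref{sept}. Suppose that $I_d$ could be written in radicals of the potentials. The same would then hold for its derivatives $M,J,Q$, and hence for $S_d$, for $\zeta=-\pi I_d/(2S_d)$, and for $R_0,R_\pm$. This contradicts the previous paragraph.

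Both rotation and charge are needed for this obstruction. For $J=0$ one has $R_+=R_-$ and the degree drops to three. For $Q=0$ one has $R_0=\zeta$ and the degree is four.

\subsection{The BPS limit and the fixed point formula}

Applying Euler's theorem to the two homogeneous parts of \eqref{F} gives another form of the action,
\be\label{IF}
I_d=-\frac{8\pi u^4\,(u^2+Q^2)}{\partial_uF}\ .
\ee
In the BPS limit $M=J+Q$ we have $M_-=Q$, and the polynomial factorizes:
\be
F=(u^2+Q^2)\,(4u^4-u^2-M_+^2)\ .
\ee
We call N the sector with $u^2=-Q^2$. By \eqref{IF} its action vanishes. The other two sectors have
\be\label{WS}
u_{\rm W,S}^2=\frac{1\pm\sqrt{1+16M_+^2}}{8}\ ,\qquad I_{\rm W,S}=-\frac{4\pi u_{\rm W,S}^3}{8u_{\rm W,S}^2-1}\ .
\ee
For real charges $I_{\rm W}$ is real and $I_{\rm S}$ is imaginary. This proves the three properties seen numerically in \cite{H2}.

Take a horizon with $u_{\rm N}=-iQ$; the opposite sign gives the complex conjugate formulae. Let $v=u_{\rm W}+u_{\rm S}$. We have $u_{\rm W}^2+u_{\rm S}^2=\frac14$, and \eqref{uuu} gives $u_{\rm W}u_{\rm S}=iM_+/2$. Therefore
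\be
v^2=\tfrac14+i\,(2J+Q)\ ,\qquad S=\pi\big(v-iQ-\tfrac12\big)\ .
\ee
The BPS potentials are defined by $\delta S=-\omega_{\rm BPS}\,\delta J-\varphi_{\rm BPS}\,\delta Q$, which gives
\be
\omega_{\rm BPS}=-\frac{i\pi}{v}\ ,\qquad2\varphi_{\rm BPS}-\omega_{\rm BPS}=2\pi i\ .
\ee
Adding the two actions in \eqref{WS}, we find
\be
I_{\rm W}+I_{\rm S}=-\pi\,\frac{u_{\rm W}^3-u_{\rm S}^3}{u_{\rm W}^2-u_{\rm S}^2}=-\frac{\pi v}{2}-\frac{\pi}{8v}=\frac{i\pi^2}{2\,\omega_{\rm BPS}}-\frac{i\,\omega_{\rm BPS}}{8}\ .
\ee
This is the identity conjectured in \cite{H2}. Including $I_{\rm E}=\pi/2$ and $I_{\rm N}=0$, the action of the horizon is
\be
I=I_{\rm E}+I_{\rm W}+I_{\rm N}+I_{\rm S}=-\frac{i\,\varphi_{\rm BPS}^2}{2\,\omega_{\rm BPS}}\ ,
\ee
in agreement with \cite{CHKN,CP} and with the fixed point formula of \cite{HHZ2}.

\subsubsection*{Relation to the other extensions}

Rotating AdS$_4$ black holes of the gauged STU model with four independent charges have recently been constructed \cite{ML,WW}. We have not treated them. Their equal-charge case is the solution studied here, so the obstruction above should be expected there too. In five dimensions, by contrast, the action stays rational when all charges and spins are turned on.

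\end{document}
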